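\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathscr B}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
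\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cyclotomic Brauer algebras and twisted Yangians]{Schur--Weyl duality for cyclotomic Brauer algebras, twisted Yangians and finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue in types $B$, $C$, $D$ of Drinfeld's duality between degenerate affine Hecke algebras and Yangians. The twisted Yangians of Olshanski are realized as algebras of dotted Brauer diagrams. In characteristic zero and in the stable range, their polynomial modules are equivalent to modules over the affine Brauer category. Cyclotomic Brauer algebras, of any level and with arbitrary parameters, correspond to rectangular finite $W$-algebras. Their decomposition numbers are the composition multiplicities of parabolic Verma modules for these $W$-algebras, and they determine the characters of all finite-dimensional simple modules of the twisted Yangians of $\mathfrak{o}_{2n}$ and $\mathfrak{sp}_{2n}$.
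\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, the ground field $\kk$ is any field of characteristic different from $2$. We fix a sign $\theta\in\{1,-1\}$.

In type $A$, three representation theories are tied together: parabolic category $\mathcal O$, degenerate affine and cyclotomic Hecke algebras, and Yangians with their quotients, the finite $W$-algebras. The last two are related by Drinfeld's functor \cite{Dr,Ar} and by the higher level Schur--Weyl duality of Brundan and Kleshchev \cite{BK2}.

In types $B$, $C$, $D$, the Hecke algebras are replaced by the affine and cyclotomic Brauer algebras \cite{Na,AMR}. Their relation with category $\mathcal O$ was developed in \cite{ES,RS1}. Rui and Song \cite{RS2} realized the cyclotomic Brauer algebra $B_{k,r}(\mathbf u)$, for arbitrary complex parameters, as an idempotent truncation of the endomorphism algebra of a tilting module. Under a saturation condition, they expressed its decomposition numbers by parabolic Kazhdan--Lusztig polynomials of type $D$. On the other side, Khoroshkin and Nazarov \cite{KN2} related category $\mathcal O$ to the twisted Yangians of Olshanski \cite{Ol}. As far as we know, the third relation, between Brauer algebras and twisted Yangians, has been missing. The aim of this paper is to establish it for every level and all parameters.

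We need some notation. Fix a level $k\in\{1,2,\ldots\}\cup\{\infty\}$. If $k<\infty$, choose $\mathbf u=(u_1,\ldots,u_k)\in\kk^k$ and put
\begin{equation}\label{mu}
f(u)=\prod_{i=1}^k(u-u_i),\qquad
c_k(u)=\begin{cases}u^k&\text{if $k$ is even,}\\ u^{k-1}(u+\frac12)&\text{if $k$ is odd,}\end{cases}\qquad
\mu(u)=\frac{f(u)}{c_k(u)}.
\end{equation}
If $k=\infty$, choose any $\mu(u)\in 1+u^{-1}\kk[[u^{-1}]]$. In both cases define scalars $\omega_m$ by
\begin{equation}\label{adm}
\sum_{m\ge0}\omega_mu^{-m}+u-\frac12=\Big(u-\frac12\Big)\frac{\mu(-u)}{\mu(u)}.
\end{equation}
For $k<\infty$ this is the $\mathbf u$-admissibility condition of \cite{AMR}. For $k=\infty$ it produces all admissible families $(\omega_m)$.

Let $\B$ be the cyclotomic Brauer category with these parameters if $k<\infty$, and the affine Brauer category with bubble values $\omega_m$ if $k=\infty$. Its objects are the integers $r\ge0$. For $k<\infty$ we have $\End_\B(r)=B_{k,r}(\mathbf u)$. A \emph{$\B$-module} is a linear functor $r\mapsto M_r$ from $\B$ to vector spaces.

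Let $g=(g_{ab})$ be an invertible $N\times N$ matrix with $g_{ba}=\theta g_{ab}$. Let $Y_\infty$ be the corresponding twisted Yangian, with generating series $S_{ab}(u)$; see Definition~\ref{defY}. It is orthogonal if $\theta=1$ and symplectic if $\theta=-1$. For $k<\infty$, let $Y_k$ be the quotient of $Y_\infty$ in which every $c_k(u)S_{ab}(u)$ is a polynomial in $u$.

Our first step is to build $Y_k$ from $\B$. In Definition~\ref{defA} we introduce an algebra $\A$ spanned by dotted cup diagrams $d\in\Hom_\B(0,m)$ whose ends carry labels $a_1,\ldots,a_m$. Such an element is written $\la d\ra_{a_1\cdots a_m}$. The product is juxtaposition, and there is a single relation, of Clifford type. We write $\cu$ for the cup and $x_1$ for a dot on the first strand.

\begin{THEOREM}\label{thmA}
For every $N$, every level $k$ and all parameters, there is an algebra isomorphism $Y_k\cong\A$ given by
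\begin{equation}\label{main}
S_{ab}(u)\longmapsto\mu(u)\Big(g_{ab}+\big\la(u-x_1)^{-1}\cu\big\ra_{ab}\Big).
\end{equation}
\end{THEOREM}

Under \eqref{main}, the admissibility condition \eqref{adm} turns into the symmetry relation of the twisted Yangian.

The second step is to pass to modules. Take $N=2n$, use the indices $\pm1,\ldots,\pm n$, and let
\begin{equation}\label{hyp}
g_{-i,i}=1,\qquad g_{i,-i}=\theta\qquad(1\le i\le n)
\end{equation}
be the only nonzero entries of $g$. We allow $n=\infty$; then $\N^n$ means the set of finitely supported sequences. Let $\epsilon_i$ be the unit vectors and put $\epsilon_{-i}=-\epsilon_i$. A \emph{polynomial $Y_k$-module} is a module with a grading $V=\bigoplus_{\alpha\in\N^n}V_\alpha$ such that $S_{ab}(u)$ is homogeneous of weight $\epsilon_a+\epsilon_b$ and, on $V_\alpha$,
\begin{equation}\label{pol}
S_{i,-i}(u)=\mu(u)\big(\theta+\alpha_iu^{-1}+O(u^{-2})\big),\qquad
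S_{i,-i}(u)=\theta\mu(u)\ \text{ if }\alpha_i=0.
\end{equation}
Morphisms preserve the grading, which is automatic in characteristic zero. Let $P(\alpha)$ be the universal polynomial module generated by a vector of weight $\alpha$. Put $|\alpha|=\sum_i\alpha_i$ and $\varpi_r=\epsilon_1+\cdots+\epsilon_r$.

For a $\B$-module $M$ we define
\[
\D_n(M)=\bigoplus_{r\ge0}\big(M_r\otimes(\kk^n)^{\otimes r}\big)_{\Sy_r},
\]
where the coinvariants are twisted by the sign character if $\theta=1$. This space is a Fock module for $\A$, and Theorem~\ref{thmA} makes it a polynomial $Y_k$-module. We call $\D_n$ the \emph{Drinfeld functor}.

A $\B$-module is \emph{presented in degrees $<n$} if it is the cokernel of a map between direct sums of modules $\Hom_\B(r,-)$ with $r<n$. We use the same term for polynomial modules, with the modules $P(\alpha)$, $|\alpha|<n$, in place of $\Hom_\B(r,-)$.

\begin{THEOREM}\label{thmB}
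Let $1\le n\le\infty$.
\begin{enumerate}
\item For $r<n$, the module $P_r=\D_n(\Hom_\B(r,-))$ is isomorphic to $P(\varpi_r)$.
\item The functor $\D_n$ is fully faithful on $\B$-modules presented in degrees $<n$.
\item If $\operatorname{char}\kk=0$, then $\D_n$ is an equivalence from these modules to the polynomial $Y_k$-modules presented in degrees $<n$. In particular, $\D_\infty$ is an equivalence between all $\B$-modules and all polynomial $Y_k$-modules.
\end{enumerate}
\end{THEOREM}

Since $\B$ does not depend on $\theta$, part (3) also gives an equivalence between the polynomial modules of the orthogonal and the symplectic twisted Yangians of infinite rank.

Now let $\kk=\C$ and let $k,N$ be finite. Put $\mathfrak g=\mathfrak{so}_{Nk}$ if $\theta(-1)^{k-1}=1$, and $\mathfrak g=\mathfrak{sp}_{Nk}$ otherwise. Let $\mathbf e\in\mathfrak g$ be nilpotent with $N$ Jordan blocks of size $k$. Brown \cite[Theorem~1.1 and \S2]{Br} proved that the finite $W$-algebra $U(\mathfrak g,\mathbf e)$ is isomorphic to $Y_k$. Thus Theorem~\ref{thmA} is a diagrammatic construction of all rectangular $W$-algebras of types $B$, $C$, $D$. For $N=2n$, Theorem~\ref{thmB} gives the following higher level Schur--Weyl duality.

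\begin{THEOREM}\label{thmC}
For every $\mathbf u\in\C^k$ and every $r<n$,
\[
B_{k,r}(\mathbf u)^{op}\cong\End_{U(\mathfrak g,\mathbf e)}(P_r).
\]
The functor $V\mapsto V_{\varpi_r}$ identifies the category of $B_{k,r}(\mathbf u)$-modules with a Serre quotient of the category of polynomial $U(\mathfrak g,\mathbf e)$-modules, and it sends $\D_n(M)$ to $M_r$. The same statements hold over any field of characteristic different from $2$, with polynomial $Y_k$-modules in place of polynomial $U(\mathfrak g,\mathbf e)$-modules.
\end{THEOREM}

In contrast with the realization in \cite{RS2}, no auxiliary parameters and no idempotent truncation are needed.

The last step treats simple modules in any finite rank $n$. We call a $Y_k$-module \emph{parabolic} if it is generated by a finite-dimensional subspace that is killed by all $S_{-i,-j}(u)$ and is stable under all $S_{i,-j}(u)$, where $i,j>0$. Every finite-dimensional simple module over $\C$ is parabolic.

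\begin{THEOREM}\label{thmD}
Let $\kk=\C$ and $1\le n<\infty$.
\begin{enumerate}
\item The functor $\D_n$ is exact and sends a simple module to a simple module or to zero. If $L,L'$ are simple and $\D_n(L)\cong\D_n(L')\ne0$, then $L\cong L'$.
\item Every simple parabolic $Y_k$-module is isomorphic to $\D_n(L)$ for some choice of parameters of level $k$ and some simple $\B$-module $L$.
\item Let $V$ be a finite-dimensional simple $Y_\infty$-module. After multiplying all $S_{ab}(u)$ by a suitable series in $1+u^{-2}\C[[u^{-2}]]$, we have $V\cong\D_n(L)$ for a simple module $L$ of a cyclotomic Brauer category.
\end{enumerate}
\end{THEOREM}

Suppose that $k<\infty$. Each $k$-partition $\lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ has a standard $\B$-module $\Delta(\lambda)$. Each simple module $D$ of a degenerate cyclotomic Hecke algebra $\mathcal H_{k,t}(\mathbf u)$, $t\ge0$, has a simple $\B$-module $L(D)$. The multiplicities $d_{\lambda,D}=[\Delta(\lambda):L(D)]$ are the decomposition numbers of the algebras $B_{k,r}(\mathbf u)$, $r\ge0$; see \S\ref{standard}. By cellularity there are integers $c_{D,\lambda}$ with $\sum_\lambda c_{D,\lambda}d_{\lambda,D'}=\delta_{D,D'}$.

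Write $\ch V=\sum_\alpha(\dim V_\alpha)z^\alpha$. Let $\mathsf s_\lambda$ be the product of the Schur polynomials in $z_1,\ldots,z_n$ of the partitions $\lambda^{(j)}$ if $\theta=-1$, and of their transposes if $\theta=1$. Put
\[
Q=\prod_{i<j}(1-z_iz_j)^k\prod_i(1-z_i^2)^{k'},\qquad
k'=\begin{cases}\lceil k/2\rceil&\text{if }\theta=-1,\\ \lfloor k/2\rfloor&\text{if }\theta=1.\end{cases}
\]

\begin{THEOREM}\label{thmE}
Let $\kk=\C$, let $k,n$ be finite, and let $\mathbf u\in\C^k$.
\begin{enumerate}
\item The $U(\mathfrak g,\mathbf e)$-module $\D_n(\Delta(\lambda))$ is a parabolic Verma module, with character $\mathsf s_\lambda/Q$.
\item If $\D_n(L(D))\ne0$, then $[\D_n(\Delta(\lambda)):\D_n(L(D))]=d_{\lambda,D}$.
\item $\ch\D_n(L(D))=Q^{-1}\sum_\lambda c_{D,\lambda}\,\mathsf s_\lambda$.
\end{enumerate}
\end{THEOREM}

By Theorem~\ref{thmD}, formula (3) covers all finite-dimensional simple modules of these $W$-algebras and of the twisted Yangians of $\mathfrak o_{2n}$ and $\mathfrak{sp}_{2n}$. For the values of $d_{\lambda,D}$ we refer to \cite{RS2}; see also \cite{BSW,CBi} for the connection with $\imath$quantum groups. A different approach to multiplicities for $W$-algebras, through Whittaker modules, is due to Losev \cite{Lo}.

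Several ideas used here come from earlier work. Formula \eqref{main} is modelled on the homomorphisms in \cite{KN2}, which send an extended twisted Yangian to an enveloping algebra tensored with a Weyl or Clifford algebra. We show that the formula makes sense inside $\B$, where no Lie algebra is present, that it becomes an isomorphism there, and that the resulting functor can be inverted. For $k=1$, Theorem~\ref{thmB} is a form of Howe duality; compare \cite{SS,ST}. The type $A$ picture has been revisited in \cite{BI}, and thick strand versions of $\B$ are constructed in \cite{SSW}. The Drinfeld functor of \cite{CGM} concerns different algebras, namely Hecke algebras of type $BC$ and twisted Yangians of type AIII. Our results on modules require $N$ to be even, and we do not treat non-rectangular nilpotent elements.

Section~2 recalls the two families of algebras. In Section~3 we construct $\A$ and its Fock modules and prove Theorem~\ref{thmA}. Section~4 contains the proofs of Theorems~\ref{thmB} and~\ref{thmC}, and Section~5 those of Theorems~\ref{thmD} and~\ref{thmE}.

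\section{The cyclotomic Brauer category and the twisted Yangian}

In this section we fix conventions and record the spanning sets used later.

\subsection{Affine and cyclotomic Brauer categories}

\begin{Defn}\cite{RS1}
The affine Brauer category is the strict $\kk$-linear monoidal category generated by one object and by a crossing $s:2\to2$, a cap $\ca:2\to0$, a cup $\cu:0\to2$ and a dot $x:1\to1$. The morphisms $s,\ca,\cu$ satisfy the relations of Brauer diagrams, and with $e=\cu\ca$ we have
\begin{equation}\label{dots}
x_1s-sx_2=e-1=sx_1-x_2s,\qquad \ca(x_1+x_2)=0,\qquad (x_1+x_2)\cu=0.
\end{equation}
The category $\B$ is obtained by imposing $(\ca x_1^m\cu)\otimes1_r=\omega_m1_r$ for all $m,r\ge 0$. If $k<\infty$, we also impose $f(x_1)=0$ on every object $r\ge1$.
\end{Defn}

Here a subscript $i$ means that the morphism has $i-1$ vertical strands on its left. The operation $d\mapsto d\otimes1_r$ is well defined on $\B$. For $d\in\Hom_\B(0,m)$ and $d'\in\Hom_\B(0,m')$ we write $d\otimes d'=(d\otimes1_{m'})d'$. From now on $\Hom(r,t)$ means $\Hom_\B(r,t)$. Let $F_l\Hom(r,t)$ be the span of the diagrams with at most $l$ dots.

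\begin{Theorem}\label{basis}\cite[Theorems~B and~C]{RS1}
Choose an end of each strand of each Brauer diagram from $r$ to $t$. The diagrams with fewer than $k$ dots at each chosen end, and no other dots, form a basis of $\Hom(r,t)$.
\end{Theorem}

By \eqref{dots}, modulo diagrams with fewer dots, a dot passes through a crossing, changes sign around a cup or a cap, and has $k$-th power zero. Hence $F_l\Hom(r,t)$ is spanned by the basis diagrams with at most $l$ dots.

\subsection{Twisted Yangians}

\begin{Defn}\label{defY}
The algebra $Y_\infty$ is generated by the coefficients of the series $S_{ab}(u)\in g_{ab}+u^{-1}Y_\infty[[u^{-1}]]$, subject to
\begin{equation}\label{RE}
\begin{aligned}
(u^2-v^2)[S_{ab}(u),S_{cd}(v)]={}&\theta(u+v)\big(S_{cb}(u)S_{ad}(v)-S_{cb}(v)S_{ad}(u)\big)\\
&-\theta(u-v)\big(S_{ac}(u)S_{bd}(v)-S_{ca}(v)S_{db}(u)\big)\\
&+S_{ca}(u)S_{bd}(v)-S_{ca}(v)S_{bd}(u),
\end{aligned}
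\end{equation}
\begin{equation}\label{sym}
\theta S_{ba}(-u)=S_{ab}(u)+\frac{S_{ab}(u)-S_{ab}(-u)}{2u}.
\end{equation}
\end{Defn}

The series $S_{ab}(\theta u)$ are the generating series of \cite[\S2.2]{Mo}.

We rewrite these relations. Put $y=u+v$ and $z=u-v$. For a family $T=(T_{a_1\cdots a_m})$, let $p_iT$ be $-\theta$ times the family obtained by interchanging the indices in positions $i$ and $i+1$. If $m=2$ we write $p=p_1$, so that $pg=-g$. Set
\[
[K|L]_{abcd}=K_{ab}L_{cd},\qquad \Lambda_i=(p_i+z^{-1})(p_2-y^{-1})\quad(i=1,3).
\]
Then \eqref{RE} and \eqref{sym} are equivalent to
\begin{equation}\label{RE2}
\Lambda_1[S(u)|S(v)]=\Lambda_3[S(v)|S(u)],
\end{equation}
\begin{equation}\label{sym2}
\Big(p+\frac1{2u}\Big)S(u)=-\Big(1-\frac1{2u}\Big)S(-u).
\end{equation}
Indeed, \eqref{RE} is the entry $(c,a,b,d)$ of \eqref{RE2}, multiplied by $yz$. We compute with Laurent series in $v^{-1}$ whose coefficients are Laurent series in $u^{-1}$. Thus $y$, $z$ and $y-\omega_0$ are invertible.

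Define generators $Z_{ab}^m$ of $Y_k$ by
\begin{equation}\label{Z}
S_{ab}(u)=\mu(u)\Big(g_{ab}+\sum_{m\ge0}Z_{ab}^mu^{-m-1}\Big).
\end{equation}
Let $F_lY_k$ be the filtration in which $Z^m_{ab}$ has degree $m$. Call a triple $(a,b,m)$ \emph{reduced} if $0\le m<k$ and either $a\ne b$, or $a=b$ and $(-1)^m=-\theta$. We do not distinguish between $(a,b,m)$ and $(b,a,m)$.

\begin{Lemma}\label{PBW}
For each reduced triple choose one of $Z^m_{ab}$ and $Z^m_{ba}$, and order the chosen elements in any way. The ordered monomials of degree at most $l$ span $F_lY_k$.
\end{Lemma}

\begin{proof}
This is the easy half of the PBW theorem \cite[\S2.4]{Mo}. In $\gr Y_k$, relation \eqref{sym} gives $Z^m_{ba}=-\theta(-1)^mZ^m_{ab}$, up to a scalar when $m=0$. If $k<\infty$, then $f(u)\sum_mZ^m_{ab}u^{-m-1}$ is a polynomial, so $Z^m_{ab}=0$ in $\gr Y_k$ for $m\ge k$. Divide \eqref{RE} by $u^2-v^2$ and take the coefficient of $u^{-m-1}v^{-m'-1}$. The terms on the right that are quadratic in the generators have degree less than $m+m'$. Hence the $Z^m_{ab}$ and $1$ span a Lie algebra in $\gr Y_k$, and the usual straightening applies.
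\end{proof}

When $g$ is given by \eqref{hyp}, put $e^m_{ij}=Z^m_{i,-j}$ for $i,j>0$. The same computation shows that, in $\gr Y_k$,
\begin{equation}\label{current}
[e^m_{ij},e^{m'}_{hl}]=\delta_{jh}e_{il}^{m+m'}-\delta_{il}e_{hj}^{m+m'}.
\end{equation}
For $m=m'=0$ this holds in $Y_k$ itself.

\begin{rem}\label{generic}
Let $R$ be the polynomial ring over $\Z[\frac12]$ in $u_1,\ldots,u_k$, or in the coefficients of $\mu(u)$ if $k=\infty$. The category $\B$, the algebras $Y_k$ and $\A$, and the modules $P(\alpha)$ and $P_r$ are defined over $R$. They are given by generators and relations, so they commute with base change. The identities and spanning statements in Sections~2--4 hold over $R$. To prove an isomorphism over $\kk$, it will therefore be enough to check linear independence over the fraction field of $R$, which has characteristic zero.
\end{rem}

\section{The twisted Yangian as an algebra of cup diagrams}

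This section proves Theorem~\ref{thmA}. We first establish some identities for resolvents of dots, and then deduce the relations of $Y_k$ from them.

\subsection{Some relations in $\B$}

Put
\begin{gather*}
G_u=(u-x_1)^{-1}\cu=(u+x_2)^{-1}\cu,\qquad w(u)=\ca G_u=\sum_{m\ge0}\omega_mu^{-m-1},\\
H=z^{-1}(G_u-G_v)=-(u-x_1)^{-1}(v-x_1)^{-1}\cu,\qquad J=sG_u+G_v+H.
\end{gather*}

\begin{Lemma}\label{two}
For $t\in\{x_1,-x_2\}$ the following equations hold:
\begin{enumerate}
\item $(u+t)sG_u=(1+w(u))\cu-G_u$,
\item $\big(s+\frac1{2u}\big)G_u=-\big(1-\frac1{2u}+w(u)\big)G_{-u}$,
\item $(v-t)J=y\,sG_u-w(u)\cu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{dots}, $(u+x_1)s=s(u+x_2)+e-1$ and $(u-x_2)s=s(u-x_1)+e-1$. Applying these to $G_u$ gives (1). For (2), multiply (1) with $t=x_1$ by $(u+x_1)^{-1}$, and use
\[
(u+x_1)^{-1}\cu=-G_{-u},\qquad (u+x_1)^{-1}G_u=\frac{G_u-G_{-u}}{2u}.
\]
For (3), write $v-t=y-(u+t)$ in the term $(v-t)sG_u$. Then use (1), $(v-t)G_v=\cu$ and $(v-t)H=-G_u$.
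\end{proof}

The next lemma is a reflection equation in $\End_\B(2)$. The device of inverting both sides is borrowed from the theory of extended twisted Yangians \cite[Chapter~2]{Mo}.

\begin{Lemma}\label{refl}
Let $R_u=(u-x_1)^{-1}$ and $\sigma=s-y^{-1}e$. Then
\[
(s+z^{-1})R_u\sigma R_v=R_v\sigma R_u(s+z^{-1}).
\]
\end{Lemma}

\begin{proof}
Write $x=x_1$ and $\kappa=(y-\omega_0)^{-1}$. Since $e^2=\omega_0e$ and $se=es=e$, the inverse of $\sigma$ is $\tau=s+\kappa e$. Put $A=(u-x)\tau(v-x)$ and $A'=(v-x)\tau(u-x)$. The claim is equivalent to $A(s+z^{-1})=(s+z^{-1})A'$. As $A-A'=z[x,\tau]$, we must show that $As-sA'+[x,\tau]=0$.

By \eqref{dots},
\[
exs=-ex+(\omega_0-1)e,\qquad sxe=-xe+(\omega_0-1)e,\qquad sxs=x_2-s+e.
\]
Moreover $s\tau=\tau s=1+\kappa e$. Therefore
\begin{align*}
As-sA'&=u(sx\tau-\tau xs)+v(s\tau x-x\tau s)+(x\tau xs-sx\tau x)\\
&=-\kappa y[x,e]+[x,sxs]+\kappa(\omega_0-1)[x,e].
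\end{align*}
We have $[x,sxs]=[x,e]-[x,s]$ and $[x,\tau]=[x,s]+\kappa[x,e]$. Hence
\[
As-sA'+[x,\tau]=\big(1-\kappa(y-\omega_0)\big)[x,e]=0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{four}
Let $X=G_u\otimes G_v$ and $X'=G_v\otimes G_u$. Then:
\begin{enumerate}
\item $\ca_2X=\ca_2X'=-H$,
\item $\ca_1(s_2-y^{-1})X=\ca_3(s_2-y^{-1})X'=y^{-1}J$,
\item $(s_1+z^{-1})(s_2-y^{-1})X=(s_3+z^{-1})(s_2-y^{-1})X'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $X=(u-x_1)^{-1}(v+x_4)^{-1}(\cu\otimes\cu)$, and similarly for $X'$. Since $\ca_2(\cu\otimes\cu)=\cu$, this gives (1).

For (2), write $X=(v+x_4)^{-1}\cu_3G_u$ and $X'=(v-x_1)^{-1}\cu_1G_u$. As Brauer diagrams on two strands,
\[
\ca_1s_2\cu_3=\ca_3s_2\cu_1=s,\qquad \ca_1\cu_3=\ca_3\cu_1=e.
\]
So the two expressions in (2) are $(v-t)^{-1}(sG_u-y^{-1}w(u)\cu)$, for $t=-x_2$ and $t=x_1$ respectively. Both equal $y^{-1}J$ by Lemma~\ref{two}(3).

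For $h\in\End_\B(2)$ put $h^\flat=(h\otimes1_2)\cu_2\cu\in\Hom(0,4)$. Then
\[
e^\flat=\cu\otimes\cu,\qquad s^\flat=s_2(\cu\otimes\cu),\qquad s_3h^\flat=(hs)^\flat,\qquad x_4h^\flat=-(hx_1)^\flat.
\]
It follows that $(s_2-y^{-1})X=(R_u\sigma R_v)^\flat$ and $(s_2-y^{-1})X'=(R_v\sigma R_u)^\flat$. Now (3) is obtained by applying $\flat$ to Lemma~\ref{refl}.
\end{proof}

\subsection{The algebra homomorphism}

\begin{Defn}\label{defA}
Let $\A$ be the space spanned by symbols $\la d\ra_{a_1\cdots a_m}$, linear in $d\in\Hom(0,m)$, $m\ge0$, subject to
\begin{equation}\label{cliff}
\la d\ra_{\mathbf a\,a\,b\,\mathbf b}+\theta\la s_id\ra_{\mathbf a\,b\,a\,\mathbf b}=g_{ab}\la\ca_id\ra_{\mathbf a\,\mathbf b}.
\end{equation}
Here $\mathbf a,\mathbf b$ are words in the indices of $g$, and $\mathbf a$ has length $i-1$. The product is
\[
\la d\ra_{\mathbf a}\la d'\ra_{\mathbf b}=\la d\otimes d'\ra_{\mathbf a\,\mathbf b}.
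\]
\end{Defn}

By the interchange law, the relations \eqref{cliff} span a two-sided ideal. So $\A$ is an associative algebra. Write $\la d\ra$ for the family of all $\la d\ra_{a_1\cdots a_m}$. Replacing $d$ by $s_id$ in \eqref{cliff}, we obtain
\begin{equation}\label{pd}
(p_i\la d\ra)_{\mathbf a\,a\,b\,\mathbf b}=\la s_id\ra_{\mathbf a\,a\,b\,\mathbf b}-g_{ab}\la\ca_id\ra_{\mathbf a\,\mathbf b}.
\end{equation}

\begin{Prop}\label{hom}
Formula \eqref{main} defines a surjective homomorphism $Y_k\to\A$. It sends $Z^m_{ab}$ to $\la x_1^m\cu\ra_{ab}$.
\end{Prop}

\begin{proof}
Put $K_u=\la G_u\ra$. By \eqref{pd} and Lemma~\ref{two}(2),
\[
\Big(p+\frac1{2u}\Big)(g+K_u)=-\Big(1-\frac1{2u}+w(u)\Big)(g+K_{-u}).
\]
By \eqref{adm}, $1-\frac1{2u}+w(u)=(1-\frac1{2u})\mu(-u)/\mu(u)$. This proves \eqref{sym2}.

The factor $\mu(u)\mu(v)$ cancels from \eqref{RE2}, so it suffices to check \eqref{RE2} for $g+K_u$. For families $K,L$ with two indices, put
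\[
[K\times L]_{abcd}=-\theta K_{ac}L_{bd},\qquad [K\circ L]_{abcd}=K_{ad}L_{bc}.
\]
Suppose that $K$ or $L$ is $g$, so that their entries commute. Then $p_2[K|L]=[K\times L]$, $p_1[K\times L]=[L\circ K]$ and $p_3[K\times L]=[K\circ L]$. Hence
\begin{equation}\label{mixed}
\begin{aligned}
\Lambda_1[K|L]&=[L\circ K]+z^{-1}[K\times L]-y^{-1}[pK|L]-(yz)^{-1}[K|L],\\
\Lambda_3[K|L]&=[K\circ L]+z^{-1}[K\times L]-y^{-1}[K|pL]-(yz)^{-1}[K|L].
\end{aligned}
\end{equation}
We expand $\Lambda_1[g+K_u|g+K_v]-\Lambda_3[g+K_v|g+K_u]$ into three parts. Inside square brackets we abbreviate $\la H\ra$ and $\la J\ra$ to $H$ and $J$.

The part containing no factor $K$ vanishes by \eqref{mixed}.

For the part containing one factor $K$, use \eqref{mixed} and $pK_u=\la sG_u\ra-w(u)g$. The two multiples of $[g|g]$ cancel, and we are left with
\begin{equation}\label{part1}
[H\times g]-[g\times H]-y^{-1}[J|g]+y^{-1}[g|J].
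\end{equation}

The remaining part is $\Lambda_1\la X\ra-\Lambda_3\la X'\ra$. By \eqref{pd} and Lemma~\ref{four}(1),
\[
(p_2-y^{-1})\la X\ra=\la(s_2-y^{-1})X\ra+[H\circ g],
\]
and the same holds for $X'$. Using \eqref{pd} again, together with Lemma~\ref{four}(2), we get
\begin{align*}
\Lambda_1\la X\ra&=\la(s_1+z^{-1})(s_2-y^{-1})X\ra-y^{-1}[g|J]+[g\times H]+z^{-1}[H\circ g],\\
\Lambda_3\la X'\ra&=\la(s_3+z^{-1})(s_2-y^{-1})X'\ra-y^{-1}[J|g]+[H\times g]+z^{-1}[H\circ g].
\end{align*}
By Lemma~\ref{four}(3), their difference is the negative of \eqref{part1}. This proves \eqref{RE2}.

If $k<\infty$, then $c_k(u)S(u)$ is sent to $f(u)g+\la f(u)(u-x_1)^{-1}\cu\ra$. This is a polynomial in $u$ because $f(x_1)=0$. So we have a homomorphism $Y_k\to\A$, and \eqref{Z} gives the image of $Z^m_{ab}$.

Finally, $\Hom(0,2l)$ is spanned by the elements $\pi(x_1^{m_1}\cu\otimes\cdots\otimes x_1^{m_l}\cu)$ with $\pi\in\Sy_{2l}$. By \eqref{cliff}, the permutation $\pi$ can be moved onto the labels, modulo symbols with fewer labels. Surjectivity follows by induction on $l$.
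\end{proof}

\subsection{Fock modules}

Let $g$ be given by \eqref{hyp}, and let $M$ be a $\B$-module. For $m\ge0$, let $\F(m)$ be spanned by symbols $[\xi;i_1\cdots i_r]$, where $r\ge0$ and $i_1,\ldots,i_r$ are positive indices. The symbol is linear in $\xi\in M_{m+r}$, and we impose
\begin{equation}\label{coinv}
[s_{m+l}\xi;\cdots i_li_{l+1}\cdots]=-\theta[\xi;\cdots i_{l+1}i_l\cdots].
\end{equation}
Thus $\F(0)=\D_n(M)$. A morphism $d:m\to m'$ of $\B$ acts as a map $\F(m)\to\F(m')$, through $d\otimes1_r$. For $i>0$ define $\varphi_{\pm i}:\F(m+1)\to\F(m)$ by
\begin{align*}
\varphi_i[\xi;i_1\cdots i_r]&=[\xi;i\,i_1\cdots i_r],\\
\varphi_{-i}[\xi;i_1\cdots i_r]&=\sum_{l:\,i_l=i}(-\theta)^{l-1}[\ca_{m+1,m+1+l}\,\xi;i_1\cdots\widehat{i_l}\cdots i_r].
\end{align*}
Here $\ca_{j,j'}$ is the Brauer diagram that joins the strands $j$ and $j'$ and keeps the others in order. These maps respect \eqref{coinv}.

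\begin{Lemma}\label{fock}
The space $\D_n(M)$ is an $\A$-module, on which $\la d\ra_{a_1\cdots a_m}$ acts as $\varphi_{a_1}\cdots\varphi_{a_m}d$.
\end{Lemma}

\begin{proof}
The interchange law gives $\varphi_a(d\otimes1_1)=d\varphi_a$. So the action respects products, and \eqref{cliff} reduces to the identity
\[
\varphi_a\varphi_b+\theta\varphi_b\varphi_as_{m+1}=g_{ab}\ca_{m+1}\qquad\text{on }\F(m+2).
\]
If $a,b>0$, this is \eqref{coinv}. If $a,b<0$, each pair of deleted letters contributes to the two terms with opposite signs. Let $a<0<b$. In $\varphi_a\varphi_b$, deleting the newly inserted letter contributes $\delta_{-a,b}\ca_{m+1}$. The other summands cancel against $\theta\varphi_b\varphi_as_{m+1}$, since $\ca_{m+2,j}s_{m+1}=\ca_{m+1,j}$. The case $b<0<a$ follows from this one on multiplying by $\theta s_{m+1}$ on the right.
\end{proof}

By Proposition~\ref{hom}, $\D_n(M)$ is a $Y_k$-module. Let $\gamma_l$ be the cycle that moves the $l$-th strand to the front, and put $\bar x_l=\gamma_l^{-1}x_1\gamma_l$. For $i,j>0$ the definitions give
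\begin{equation}\label{action}
\begin{aligned}
Z^m_{ij}[\xi;i_1\cdots i_r]&=[(x_1^m\cu\otimes1_r)\xi;i\,j\,i_1\cdots i_r],\\
e^m_{ij}[\xi;i_1\cdots i_r]&=\sum_{l:\,i_l=j}[\bar x_l^{\,m}\xi;i_1\cdots i_{l-1}\,i\,i_{l+1}\cdots i_r].
\end{aligned}
\end{equation}
Give $[\xi;i_1\cdots i_r]$ the weight $\epsilon_{i_1}+\cdots+\epsilon_{i_r}$. Condition \eqref{pol} says that $e^0_{ii}$ acts on the weight $\alpha$ by $\alpha_i$, and that all $e^m_{ii}$ act by zero if $\alpha_i=0$. Hence $\D_n(M)$ is polynomial. The functor $\D_n$ is right exact and preserves direct sums. The map $\xi\mapsto[\xi;12\cdots r]$ is an isomorphism
\begin{equation}\label{multi}
M_r\cong\D_n(M)_{\varpi_r}.
\end{equation}

We next find a basis of $P_r=\D_n(\Hom(r,-))$. An \emph{$r$-pattern} consists of:
\begin{itemize}
\item[(i)] a set of disjoint pairs in $\{1,\ldots,r\}$, each with an integer $0\le m<k$;
\item[(ii)] for each remaining $j\in\{1,\ldots,r\}$, a positive index $\pi(j)$ and an integer $0\le m_j<k$;
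\item[(iii)] a finite multiset of reduced triples $(i,j,m)$ with $i,j>0$.
\end{itemize}
These data describe the caps, the through strands and the cups of a dotted diagram whose upper ends are labelled. Choosing an order of the upper ends gives an element of $P_r$. The \emph{weight} of the pattern is the weight of this element, and its \emph{degree} is the number of dots. Let $F_lP_r$ be the span of the symbols $[\xi;\mathbf i]$ with $\xi\in F_l\Hom(r,-)$.

\begin{Lemma}\label{count}
If $\operatorname{char}\kk=0$, the elements attached to the $r$-patterns of degree at most $l$ form a basis of $F_lP_r$.
\end{Lemma}

\begin{proof}
Taking coinvariants is exact, so we may replace $\Hom(r,t)$ by its associated graded space. By Theorem~\ref{basis}, $\Sy_t$ then permutes the labelled basis diagrams up to sign. An orbit contributes one basis vector if its stabilizer acts trivially, and nothing otherwise. The stabilizer is generated by interchanges of identical cups and by flips of cups with two equal labels. An interchange acts trivially. By \eqref{coinv}, the flip of a cup with $m$ dots acts by $-\theta(-1)^m$. So the contributing orbits correspond to the $r$-patterns.
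\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmA}}]
By Lemma~\ref{PBW}, Proposition~\ref{hom} and Remark~\ref{generic}, it suffices to show that the ordered monomials are linearly independent in $\A$ when $\operatorname{char}\kk=0$.

Index $g$ by $1,\ldots,N$, and form the spaces $\F(m)$ with $n=N$ and $M=\Hom(0,-)$. The maps $\psi_a=\varphi_a+\frac12\sum_bg_{ab}\varphi_{-b}$ satisfy
\[
\psi_a\psi_b+\theta\psi_b\psi_as_{m+1}=\tfrac12(g_{ab}+\theta g_{ba})\ca_{m+1}=g_{ab}\ca_{m+1}.
\]
As in Lemma~\ref{fock}, they define an action of $\A$ on $P_0$. Apply an ordered monomial $Z^{m_1}_{a_1b_1}\cdots Z^{m_l}_{a_lb_l}$ to $[1_0;\emptyset]$. The result is
\[
[x_1^{m_1}\cu\otimes\cdots\otimes x_1^{m_l}\cu;a_1b_1\cdots a_lb_l]
\]
plus symbols with shorter words. These leading terms are linearly independent by Lemma~\ref{count}.
\end{proof}

\section{Polynomial modules and Schur--Weyl duality}

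In this section we identify $P(\varpi_r)$ with $P_r$ and deduce Theorems~\ref{thmB} and~\ref{thmC}. From now on $g$ is given by \eqref{hyp}. We write $Y_k(n)$ when the rank has to be shown.

\subsection{The universal polynomial modules}

The relations of $Y_k$ are homogeneous when $Z^m_{ab}$ has weight $\epsilon_a+\epsilon_b$. The module $P(\alpha)$ is the largest polynomial quotient of the free graded module on a generator $1_\alpha$ of weight $\alpha$. Thus
\begin{equation}\label{univ}
\Hom_{Y_k}(P(\alpha),V)=V_\alpha
\end{equation}
for every polynomial module $V$, and $P(\alpha)$ is projective among polynomial modules. In any polynomial module,
\begin{equation}\label{kill}
Z^m_{a,-j}V_\alpha=0\qquad\text{for all $a$ and $m$, whenever $\alpha_j=0$.}
\end{equation}
For $a=j$ this is part of \eqref{pol}. For $a\ne j$, the target weight is not in $\N^n$.

\begin{Lemma}\label{trunc}
Let $V$ be a polynomial $Y_k(\infty)$-module, let $n<\infty$, and let $\alpha,\beta\in\N^n$. For $\zeta\in V_\alpha$ and $l\ge0$ we have $(F_lY_k(\infty)\,\zeta)_\beta=(F_lY_k(n)\,\zeta)_\beta$.
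\end{Lemma}

\begin{proof}
Apply Lemma~\ref{PBW}. Whenever a triple contains an index $-j$ with $j>n$, choose a generator of the form $Z^m_{a,-j}$, and place these generators on the right. They kill $\zeta$ by \eqref{kill}. A monomial that avoids them and has weight $\beta-\alpha$ cannot contain an index $j>n$ either.
\end{proof}

Filter $P(\alpha)$ by the subspaces $F_lY_k\cdot1_\alpha$. Then \eqref{current} and \eqref{kill} hold in $\gr P(\alpha)$.

\begin{Lemma}\label{levi}
Let $B$ be a finite set of positive indices, and suppose that there is a positive index $h\notin B$. Let $\zeta\in\gr P(\alpha)$ have weight $\sum_{j\in B}\epsilon_j$. For each choice of positive indices $\pi(j)$ and integers $0\le m_j<k$, where $j\in B$, form the vector
\begin{equation}\label{levimon}
\Big(\prod_{j\in B}e^{m_j}_{\pi(j),j}\Big)\zeta,
\end{equation}
omitting the factors $e^0_{jj}$ and taking the others in any fixed order. These vectors span the space generated from $\zeta$ by all the $e^m_{ij}$.
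\end{Lemma}

\begin{proof}
We first show that, for $j\in B$ and any $i>0$,
\begin{equation}\label{merge}
e^m_{ij}e^{m'}_{jj}\zeta=e^{m+m'}_{ij}\zeta.
\end{equation}
Put $\zeta'=e^0_{hj}\zeta$. By \eqref{kill}, every $e^l_{ih}$ kills $\zeta$, and every $e^l_{ij}$ kills $\zeta'$. So \eqref{current} gives $e^l_{ih}\zeta'=[e^l_{ih},e^0_{hj}]\zeta=e^l_{ij}\zeta$. Hence
\[
e^m_{ij}e^{m'}_{jj}\zeta=e^m_{ij}e^{m'}_{jh}\zeta'=[e^m_{ij},e^{m'}_{jh}]\zeta'=e^{m+m'}_{ih}\zeta'=e^{m+m'}_{ij}\zeta.
\]

Now apply a monomial in the $e^m_{ij}$ to $\zeta$, and argue by induction on its length. By \eqref{current}, its factors commute modulo shorter monomials. If some factor has second index outside $B$, move it to the right, where it kills $\zeta$. A factor $e^0_{jj}$ with $j\in B$ can be moved to the right and dropped.

Suppose that two factors have the same second index $j\in B$, and move both to the right. If neither has first index $j$, their product kills $\zeta$, because the resulting weight has $j$-th coordinate $-1$. Otherwise \eqref{merge} shortens the monomial. Since $e^m_{ij}=0$ in $\gr Y_k$ for $m\ge k$, only the vectors \eqref{levimon} remain.
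\end{proof}

\begin{Prop}\label{iso}
For $r<n$, the homomorphism $\Psi:P(\varpi_r)\to P_r$ that sends $1_{\varpi_r}$ to $\zeta=[1_r;12\cdots r]$ is an isomorphism.
\end{Prop}

\begin{proof}
We work over the ring $R$ of Remark~\ref{generic}.

\emph{Step 1: $F_lP_r\subseteq F_lY_k\cdot\zeta$.} By Lemma~\ref{trunc}, we may assume that $n=\infty$. Under the identification \eqref{multi}, the following elements act on the weight space of weight $\varpi_t$ as indicated:
\[
e^0_{i+1,i}e^0_{i,i+1}=1-\theta s_i\quad(i<t),\qquad e^1_{11}=x_1,\qquad
Z^0_{t+1,t+2}=\cu_{t+1},\qquad Z^0_{-t,-(t-1)}=\pm\ca_{t-1}.
\]
The first three formulas follow from \eqref{action} and \eqref{coinv}, and the last from Lemma~\ref{fock}. Every $\xi\in F_l\Hom(r,t)$ is a linear combination of composites of these morphisms with at most $l$ factors $x_1$. So $[\xi;12\cdots t]\in F_lY_k\cdot\zeta$.

If the letter $j$ occurs exactly once in a word, then $e^0_{ij}$ replaces it by $i$. Given a word $\mathbf i$ of length $t$, first replace $1,\ldots,t$ by distinct large letters, and then replace these by the letters of $\mathbf i$. This shows that $[\xi;\mathbf i]\in F_lY_k\cdot\zeta$. In particular, $\Psi$ is surjective.

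\emph{Step 2: a spanning set of $P(\varpi_r)$.} By Lemma~\ref{PBW}, $\gr P(\varpi_r)$ is spanned by vectors $C^+C^0C^-1_{\varpi_r}$. Here $C^+$, $C^0$ and $C^-$ are ordered monomials in the generators $Z^m_{ij}$, $e^m_{ij}$ and $Z^m_{-i,-j}$ respectively, with $i,j>0$.

If $C^-1_{\varpi_r}\ne0$, its weight lies in $\N^n$. So the factors of $C^-$ are indexed by disjoint pairs in $\{1,\ldots,r\}$, and $C^-$ is described by a datum of type (i). Let $B$ be the complement of these pairs in $\{1,\ldots,r\}$. Since $r<n$, Lemma~\ref{levi} applies to $C^-1_{\varpi_r}$. It allows us to replace $C^0$ by monomials described by data of type (ii). Finally, $C^+$ is described by a datum of type (iii).

We thus obtain one element of $P(\varpi_r)$ for each $r$-pattern, of the same weight. Those of degree at most $l$ span $F_lY_k\cdot1_{\varpi_r}$.

\emph{Step 3: injectivity.} Fix $l$ and a weight $\alpha$. There are finitely many $r$-patterns of weight $\alpha$ and degree at most $l$. By Steps~1 and~2, the images under $\Psi$ of the corresponding elements span a space containing $(F_lP_r)_\alpha$. Over the fraction field of $R$, their number is $\dim(F_lP_r)_\alpha$ by Lemma~\ref{count}. So these images are linearly independent. Therefore $\Psi$ is an isomorphism over $R$, and hence over $\kk$.
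\end{proof}

\subsection{The equivalence}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmB}}]
Part (1) is Proposition~\ref{iso}. Combining it with \eqref{univ} and \eqref{multi}, we see that for $r<n$ the functor $\D_n$ induces a bijection
\[
\Hom_\B(\Hom(r,-),M')=M'_r\longrightarrow\Hom_{Y_k}(P_r,\D_n(M'))
\]
for every $\B$-module $M'$. Since $\D_n$ is right exact and preserves direct sums, (2) follows.

Now let $\operatorname{char}\kk=0$ and $|\alpha|=r<n$. Choose a finite $n'$ with $r\le n'\le n$ and $\alpha\in\N^{n'}$. Consider the sum of the weight spaces $P(\alpha)_\beta$ with $\beta\in\N^{n'}$ and $|\beta|=r$. It is a $\mathfrak{gl}_{n'}$-module through the $e^0_{ij}$. It has finitely many weights, so it is locally finite. Hence it is a direct sum of simple polynomial $\mathfrak{gl}_{n'}$-modules of degree $r$. As $r\le n'$, each of these is generated by its weight space of weight $\varpi_r$.

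It follows that $P(\alpha)$ is a quotient of a direct sum of copies of $P_r$. Being projective, it is a direct summand. So every polynomial module presented in degrees $<n$ is the cokernel of a map between direct sums of the modules $P_r$, $r<n$. By (2), this map comes from a map of $\B$-modules, and right exactness gives (3). For $n=\infty$, all modules on both sides are presented in degrees $<n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmC}}]
By Theorem~\ref{thmB}(2) and the Yoneda lemma, $\End_{Y_k}(P_r)\cong\End_\B(r)^{op}=B_{k,r}(\mathbf u)^{op}$. By \eqref{univ}, polynomial modules are the modules over a locally unital algebra with one idempotent for each $\alpha\in\N^n$. The functor $V\mapsto V_{\varpi_r}=\Hom_{Y_k}(P_r,V)$ is truncation by one of these idempotents, so it is a Serre quotient functor. It sends $\D_n(M)$ to $M_r$ by \eqref{multi}. This argument is valid over $\kk$. Over $\C$, we have $Y_k\cong U(\mathfrak g,\mathbf e)$ by Brown's theorem.
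\end{proof}

\section{Simple modules and decomposition numbers}

We now apply the duality in arbitrary finite rank. Throughout this section $\kk=\C$ and $n<\infty$.

\subsection{Standard and simple $\B$-modules}\label{standard}

We recall some consequences of Theorem~\ref{basis}; see \cite{AMR,GRS}. The quotient of $\End_\B(t)$ by the morphisms that factor through smaller objects is the degenerate cyclotomic Hecke algebra $\mathcal H_t=\mathcal H_{k,t}(\mathbf u)$. For $k=\infty$ it is the degenerate affine Hecke algebra. For an $\mathcal H_t$-module $D$, put
\[
\Delta(D)=\overline{\Hom}(t,-)\otimes_{\mathcal H_t}D,
\]
where the bar denotes the quotient by the morphisms that factor through objects smaller than $t$. The space $\overline{\Hom}(t,r)$ is a free right $\mathcal H_t$-module. A basis is given by the basis diagrams without caps whose through strands have no dots and do not cross one another.

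If $D$ is simple, then $\Delta(D)$ has a unique simple quotient $L(D)$. Its lowest nonzero component is $L(D)_t=D$. Every simple $\B$-module arises in this way from its lowest nonzero component.

Let $u_1,\ldots,u_l\in\C$, and let $\lambda$ be an $l$-partition of $t$. Extend the Specht module of $\lambda^{(j)}$ to the degenerate affine Hecke algebra by letting $x_1$ act as $u_j$. Let $S(\lambda)$ be the induction product of these $l$ modules. If $l=k$, then $S(\lambda)$ is an $\mathcal H_{k,t}(\mathbf u)$-module with the same composition factors as the cell module of $\lambda$. We put $\Delta(\lambda)=\Delta(S(\lambda))$.

For $k<\infty$, the $B_{k,r}(\mathbf u)$-module $\Delta(\lambda)_r$ has the same composition factors as the cell module labelled by $\lambda$. The functor $M\mapsto M_r$ is exact, and the nonzero $L(D)_r$ are the pairwise non-isomorphic simple $B_{k,r}(\mathbf u)$-modules. Hence
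\[
d_{\lambda,D}=[\Delta(\lambda):L(D)]=[\Delta(\lambda)_r:L(D)_r]\qquad\text{whenever }L(D)_r\ne0.
\]

\subsection{Parabolic modules}

Put $h=\sum_ie^0_{ii}$. The coefficient of $u$ in \eqref{RE} gives
\[
[h,S_{ab}(v)]=(\sgn a+\sgn b)S_{ab}(v).
\]
So a finite-dimensional simple module is parabolic: it is generated by an eigenspace of $h$ whose eigenvalue has minimal real part.

Let $V^0$ be a subspace of a $Y_k$-module that is killed by all $S_{-i,-j}(u)$ and is stable under all $S_{i,-j}(u)$. Put $t_{ij}(u)=\theta S_{i,-j}(\theta u)$. By \eqref{RE}, on $V^0$ we have
\[
(u-v)[t_{ij}(u),t_{i'j'}(v)]=t_{i'j}(u)t_{ij'}(v)-t_{i'j}(v)t_{ij'}(u).
\]
Thus $V^0$ is a module for the Yangian $Y(\mathfrak{gl}_n)$. By Lemma~\ref{PBW}, $Y_kV^0$ is spanned by the ordered monomials in the $Z^m_{ij}$, $i,j>0$, applied to $V^0$. We call $Y_kV^0$ a \emph{parabolic Verma module} if these monomials, applied to a basis of $V^0$, form a basis. In that case it is the universal module generated by $V^0$.

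\begin{Lemma}\label{lowest}
Let $V$ be a simple parabolic module. Then $h$ has a lowest eigenspace $V^0$ in $V$. This is a finite-dimensional simple $Y(\mathfrak{gl}_n)$-module, and it determines $V$ up to isomorphism.
\end{Lemma}

\begin{proof}
Take a simple $Y(\mathfrak{gl}_n)$-submodule $V^0$ of the generating subspace. Then $h$ acts on $V^0$ by a scalar. By the spanning statement above, $V=Y_kV^0$ is the direct sum of $V^0$ and of higher eigenspaces of $h$.

Let $V'$ be another simple parabolic module with $V'^0\cong V^0$. The graph of this isomorphism generates a submodule of $V\oplus V'$ whose lowest eigenspace is the graph itself. This submodule is proper and projects onto both summands. So $V\cong V'$.
\end{proof}

For an $\mathcal H_t$-module $D$, let $\D^A_n(D)$ be the component of $\D_n(\Delta(D))$ spanned by the words of length $t$. By \eqref{action}, the Yangian acts on it by
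\begin{equation}\label{typeA}
t_{ij}(u)=\mu(\theta u)\Big(\delta_{ij}+\sum_{l=1}^t(u-\theta\bar x_l)^{-1}\otimes E_{ij}^{(l)}\Big),
\end{equation}
where $E^{(l)}_{ij}$ is the matrix unit acting on the $l$-th letter. Apart from the scalar factor $\mu(\theta u)$, this is Drinfeld's functor of type $A$, in the form given in \cite[\S1]{KN1}. The two values of $\theta$ are related by the automorphism $(s_i,x_i)\mapsto(-s_i,-x_i)$ of the degenerate affine Hecke algebra.

An \emph{evaluation module} of $Y(\mathfrak{gl}_n)$ is a finite-dimensional simple $\mathfrak{gl}_n$-module on which $t_{ij}(u)=\delta_{ij}+E_{ij}u^{-1}$. We use two known facts.
\begin{itemize}
\item[(F1)] Drinfeld's functor takes an induction product to the tensor product of the images of the factors, up to the order of the factors \cite{Dr,Ar}.
\item[(F2)] Let $V^0$ be a finite-dimensional simple $Y(\mathfrak{gl}_n)$-module. After multiplying all $t_{ij}(u)$ by a series in $1+u^{-1}\C[[u^{-1}]]$, the series $u^lt_{ij}(u)$ become polynomials for some $l$. If all $u^lt_{ij}(u)$ are polynomials, then $V^0$ is a composition factor of a tensor product of $l$ evaluation modules, taken in any order \cite[\S3.4]{Mo}, \cite[Chapter~7]{BK1}.
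\end{itemize}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmD}}]
(1) Exactness is clear in characteristic zero. Let $L$ be simple. By Theorem~\ref{thmB}, $V=\D_\infty(L)$ is simple, and $\D_n(L)=\bigoplus_{\alpha\in\N^n}V_\alpha$. By Lemma~\ref{trunc}, every nonzero weight vector of $\D_n(L)$ generates it over $Y_k(n)$. Submodules are sums of weight spaces, so $\D_n(L)$ is simple or zero.

Suppose that $\D_n(L)\cong\D_n(L')\ne0$, and take a nonzero weight vector in the graph of the isomorphism. By Lemma~\ref{trunc}, it generates a proper submodule of $\D_\infty(L)\oplus\D_\infty(L')$. This submodule projects onto both summands. So $\D_\infty(L)\cong\D_\infty(L')$, and therefore $L\cong L'$.

(2) Let $V$ be a simple parabolic $Y_k$-module, and let $V^0$ be as in Lemma~\ref{lowest}. Suppose first that $k<\infty$. Then the $c_k(\theta u)t_{ij}(u)$ are polynomials. By (F2), the action $c_k(\theta u)(\theta u)^{-k}t_{ij}(u)$ makes $V^0$ a composition factor of a tensor product of $k$ evaluation modules.

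Write the $j$-th of these as a polynomial $\mathfrak{gl}_n$-module tensored with the character $-\theta u_j\operatorname{tr}$, where $u_j\in\C$. Let $E$ be the matrix of generators acting on the polynomial module. The evaluation action is then
\[
\frac{u-\theta u_j}{u}\Big(1+\frac{E}{u-\theta u_j}\Big).
\]
The second factor is the image under Drinfeld's functor of a Specht module on which $x_1=u_j$, since then every $\bar x_l$ acts as $u_j$. Take $\mathbf u=(u_1,\ldots,u_k)$. The scalar factors combine to
\[
\frac{(\theta u)^k}{c_k(\theta u)}\prod_{j=1}^k\frac{u-\theta u_j}{u}=\mu(\theta u).
\]
By (F1) and \eqref{typeA}, $V^0$ is a composition factor of $\D^A_n(S(\lambda))$ for some $\lambda$. If $k=\infty$, the same conclusion follows from (F1) and (F2), because we may choose $\mu(u)$ to match the scalar factor.

By exactness, $V^0$ is a composition factor of $\D^A_n(D)$ for some composition factor $D$ of $S(\lambda)$. The module $\D_n(L(D))$ has lowest component $\D^A_n(D)\ne0$. So it is simple by (1), and it is parabolic. By Lemma~\ref{lowest}, $\D^A_n(D)$ is simple. Hence $\D^A_n(D)\cong V^0$ and $V\cong\D_n(L(D))$.

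(3) By (2), $V\cong\D_n(L(D))$ for some series $\mu(u)$ and some finite-dimensional $D$. Let $\mu_1(u)$ be the eigenvalue of $t_{11}(u)$ on a highest vector of $V^0$. This vector generates a finite-dimensional highest weight module for the twisted Yangian with indices $\pm1$. By the classification for $N=2$ in \cite[\S\S4.3, 4.4]{Mo}, the ratio $\mu_1(-u)/\mu_1(u)$ is rational. By \eqref{typeA}, $\mu_1(u)/\mu(\theta u)$ is rational too. So $\rho(u)=\mu(-u)/\mu(u)$ is rational.

The rational function $\nu(u)=\frac12(1+\rho(-u))$ satisfies $\nu(-u)/\nu(u)=\rho(u)$. Hence $\nu(u)/\mu(u)$ is an even series. Write $\nu=q_0/q_1$ with $q_0,q_1$ monic. Choose a nonconstant monic polynomial $q_2$ with $q_2(x_1)D=0$, and put $q=q_1q_2$ and $l=\deg q$. Then
\[
\eta(u)=\frac{\nu(u)}{\mu(u)}\cdot\frac{q(u)q(-u)}{(-u^2)^l}
\]
lies in $1+u^{-2}\C[[u^{-2}]]$. Moreover $\eta(u)\mu(u)=f(u)/u^{2l}$, where $f$ is monic of degree $2l$ and $f(x_1)D=0$.

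Replacing $\mu$ by $\eta\mu$ does not change the $\omega_m$ in \eqref{adm}, and it multiplies every $S_{ab}(u)$ by $\eta(u)$. The cyclotomic Brauer category defined by $f$ has a simple module with lowest component $D$. As a module over the affine Brauer category, it must be $L(D)$. This proves (3).
\end{proof}

\subsection{Multiplicities and characters}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmE}}]
(1) Let $t=|\lambda|$, and filter $\Delta(\lambda)_{t+2l}$ by the number of dots on the cups. Let $C$ be the $\Sy_2$-module with basis $x_1^m\cu$, $0\le m<k$, where $s$ acts on $x_1^m\cu$ by $(-1)^m$. By \S\ref{standard}, the associated graded $\Sy_{t+2l}$-module is induced from the module $C^{\otimes l}\otimes S(\lambda)$ of $(\Sy_2\wr\Sy_l)\times\Sy_t$. Hence, as a space graded by weights, $\D_n(\Delta(\lambda))$ is
\[
\operatorname{Sym}\Big(\big(C\otimes(\C^n)^{\otimes2}\big)_{\Sy_2}\Big)\otimes\D^A_n(S(\lambda)).
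\]
The first factor is a polynomial algebra with one variable for each reduced triple $(i,j,m)$ with $i,j>0$. So its character is $1/Q$. The second factor has character $\mathsf s_\lambda$ by classical Schur--Weyl duality.

The space $\Delta(\lambda)_{t+2l}$ is spanned by the vectors $\pi(x_1^{m_1}\cu\otimes\cdots\otimes x_1^{m_l}\cu\otimes1_t)\xi$, with $\pi\in\Sy_{t+2l}$ and $\xi\in S(\lambda)$. By \eqref{action}, $\D_n(\Delta(\lambda))$ is therefore generated by $\D^A_n(S(\lambda))$. So it is spanned by the ordered monomials in the $Z^m_{ij}$, $i,j>0$, applied to a basis of $\D^A_n(S(\lambda))$. The character formula shows that these vectors form a basis.

(2) Fix $r$. The spaces $\Delta(\lambda)_{r'}$ are finite-dimensional. So $\Delta(\lambda)$ has a finite filtration in which each subquotient is simple or vanishes on all objects $r'\le r$. Apply $\D_n$, and use Theorem~\ref{thmD}(1). Since $r$ is arbitrary, this proves (2). It also gives
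\[
\mathsf s_\lambda/Q=\sum_{D'}d_{\lambda,D'}\ch\D_n(L(D')).
\]

(3) Multiply this equation by $c_{D,\lambda}$ and sum over $\lambda$. Only finitely many $\lambda$ and $D'$ contribute in each degree, so the sums may be interchanged. This gives (3).
\end{proof}

\end{document}
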